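\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Cs}{C_{\mathrm{sep}}}
\newcommand{\LC}{\mathrm{LC}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title[The computational threshold of Bernoulli Group Testing]{On the Computational Threshold of Bernoulli Group Testing and the Planted Label Cover Problem}
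\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In Bernoulli group testing, $k=n^{\alpha}$ infected individuals among $n$ must be identified from $C\log_2\binom nk$ random pooled tests. Exhaustive search finds almost all of them once $C>1$. The best known polynomial-time method, separate decoding, needs $C>1/\log 2\approx1.44$. The existing evidence that this gap is real concerns low-degree tests and low-temperature Markov chains, and it covers only small $\alpha$.

We give an average-case reduction that reaches the constant $1/\log2$ for every $\alpha\in(0,1)$. Below this constant, any decoder that finds a positive fraction of the infected individuals also detects a planted labeling in a random label cover instance, far inside the range where the log-density heuristic predicts that detection is hard. Under that hardness assumption, separate decoding is therefore optimal among all polynomial-time decoders. We obtain the same conclusion for constant-column designs, and we determine the exponent of the shortest list of suspects that can be computed efficiently. For bounded-depth circuits of subexponential size we prove all of this unconditionally.
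\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Group testing goes back to Dorfman \cite{Dor43}. A uniformly random set $\sigma^*$ of $k$ individuals in a population of $n$ is infected. A test is applied to a pool of individuals, and it is positive exactly when the pool meets $\sigma^*$. All $N$ pools are chosen in advance. We take $k=\lfloor n^\alpha\rfloor$ and $N=\lfloor C\log_2\binom nk\rfloor$ for constants $\alpha\in(0,1)$ and $C>0$. The usual goal is \emph{almost perfect recovery}: to name $k$ individuals of whom all but $o(k)$ are infected.

The Bernoulli design puts each individual in each pool independently, with the probability that makes a test positive half of the time. Its statistical threshold is $C=1$, which no design can improve \cite{AJS19,NZ23}. The decoder that attains this threshold solves a set cover problem by exhaustive search. The best known efficient decoder is \emph{separate decoding} \cite{SC18}, which judges each individual by its own tests alone and needs $C>1/\log2$. Whether any polynomial-time decoder can do better is the main computational question about this model; see \cite[Open Problem 3]{AJS19} and \cite{LZ24}.

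Iliopoulos and Zadik \cite{IZ21} gave a first moment calculation and simulations suggesting that a Markov chain might succeed for all $C>1$. Two later papers pointed the other way. Coja-Oghlan, Gebhard, Hahn-Klimroth, Wein and Zadik \cite{CGH22} found the low-degree threshold for \emph{detection}, the task of telling an instance from pure noise. It exceeds $1$ for small $\alpha$, and it approaches $1/\log2$ only as $\alpha\to0$. Lovig and Zadik \cite{LZ24} then proved that, for small $\alpha$ and $1<C\le1.4749$, the proposed low-temperature chains need superpolynomial time from a worst-case start.

Each of these lower bounds applies to one family of algorithms. To cover all efficient decoders one needs a hardness assumption, since set cover is easy if $\mathcal P=\mathcal{NP}$, and so one needs an average-case reduction. To our knowledge, none was known for this problem. There are two obstacles. First, the whole gap is a factor of $1.44$, while reductions between statistical problems usually lose logarithmic factors. Second, a reduction normally maps a null instance to a null instance. That approach cannot work for large $\alpha$, because detection is then easy throughout the gap \cite{CGH22}.

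\subsection{Contributions}

\subsubsection{The threshold for all efficient decoders}
We reduce from the random version of label cover, the problem from which the worst-case inapproximability of set cover is derived \cite{LY94,Fei98}. Our assumption is that a satisfying labeling planted in a random instance cannot be detected efficiently when the constraint graph is very sparse. It is a planted form of the log-density prediction of Chlamt\'a\v c, Manurangsi, Moshkovitz and Vijayaraghavan \cite{CMMV17}. It involves no sharp constant, yet it yields one.

\begin{theorem}[Informal, see Theorems \ref{thm:red} and \ref{thm:main}]\label{thm:inf}
Suppose that planted label cover is hard. Let $\alpha\in(0,1)$ and $C<1/\log2$. Then every polynomial-time decoder for Bernoulli group testing that names $k$ individuals finds only $o(k)$ infected ones. This remains true if it may name $n^{1-\zeta}(k/n)^{C\log2}$ individuals, for any fixed $\zeta>0$.
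\end{theorem}

Thus efficient recovery jumps from nothing to almost everything at $C=1/\log2$. The bound on the list is also tight, because separate decoding catches almost all infected individuals in a list of size $n^{1+o(1)}(k/n)^{C\log2}$. The theorem applies in particular to every Markov chain that can be initialized and run efficiently, at any temperature. We prove it for every choice of the pool density constant and also for the constant-column designs.

\subsubsection{An unconditional circuit lower bound}
The reduction can be carried out in bounded depth, and we prove that planted label cover is hard in that model.

\begin{theorem}[Informal, see Theorem \ref{thm:ac}]
With no unproved assumption, the conclusion of Theorem \ref{thm:inf} holds for circuits of any constant depth and size $\exp(n^{\gamma})$, for a small $\gamma>0$. The threshold for such circuits is exactly $C=1/\log2$.
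\end{theorem}

Gamarnik, Mossel and Zadik \cite{GMZ23} showed for a class of estimation problems that bounded-depth circuits cannot work all the way down to the statistical threshold. Here the lower bound holds on an interval above that threshold, and it ends where a circuit starts to succeed.

\subsubsection{The idea of the proof}
The reduction chooses $\sigma^*$ itself and encodes the label cover instance in the \emph{healthy} individuals. Each of these individuals borrows its tests from several infected ones, and the label cover instance says from which. If the instance is purely random, the result is an ordinary group testing instance. If a labeling is planted, then some $r$ healthy individuals can replace some $r$ infected ones without changing any test outcome. In the language of design theory, they form a \emph{trade}. The two resulting solutions are exchangeable, so no decoder can favor the one we chose. This reveals the planted labeling.

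The constant comes from hiding the borrowed tests. Given the outcomes, an infected individual is $(n/k)^{C\log2+o(1)}$ times more likely than a healthy one to have its particular set of tests. Hence healthy individuals that look infected outnumber the infected ones polynomially exactly when $C<1/\log2$. Copying tests directly would lose a constant here, since it favors tests that contain several infected individuals. We remove this bias by a reversible random move on the positive tests.

Several ingredients have precedents. Proving hardness of decoding through an indistinguishable instance with several solutions is the lossiness argument of cryptography \cite{PW08,DM13}. Rejection sampling is standard in average-case reductions \cite{BBH18}, and checking an estimate on held-out data appears in \cite{HS17,DHSS25}.

\subsection{Notation}
Logarithms are natural unless a base is shown. An event holds a.a.s.\ if its probability tends to one, and $n$ is always taken to be large. \emph{Efficient} means computable by randomized circuits of polynomial size, which includes randomized polynomial time. Bounded-depth circuits have NOT gates and AND and OR gates of unbounded fan-in.

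\section{Getting Started}

\subsection{Set-up}
\begin{definition}\label{def:gt}
Fix $\alpha\in(0,1)$ and $C,\nu>0$, and let $k$, $N$ and $\sigma^*$ be as above. Individual $i$ takes part in a set of tests $A_i\subseteq[N]$, called its \emph{column}. The columns are independent of each other and of $\sigma^*$. Their common law $\mu$ is one of the following.
\begin{itemize}
\item[(B)] \emph{Bernoulli design.} Each test is included independently with probability $q$, where $kq\to\nu$. We put $\Delta=Nq$.
\item[(C)] \emph{Constant-column design.} The column consists of $\Delta$ uniform tests, drawn with or without replacement, where $k\Delta/N\to\nu$. We write $q$ for the probability that it contains a given test.
\end{itemize}
A \emph{decoder} receives the columns and the outcomes, and returns a set $\hat\sigma\subseteq[n]$. It has \emph{list size} $\ell$ if $|\hat\sigma|\le\ell$ a.a.s. Its \emph{overlap} is $\rho=\E|\hat\sigma\cap\sigma^*|/k$.
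\end{definition}

In both designs $kq\to\nu$, $\Delta=(1+o(1))Nq=\Theta(\log n)$ and $\E|A_i|^2=O(\log^2n)$. The model of \cite{LZ24} is (B) with $\nu=\log2$. Define
\[
I=-\log(1-e^{-\nu}),\qquad \Cs=\frac{\log2}{\nu I},\qquad n_*=n\Big(\frac kn\Big)^{C/\Cs}.
\]
The constant $\Cs$ is smallest at $\nu=\log 2$, where it equals $1/\log2$. Since $\Delta=(C\nu/\log2+o(1))\log(n/k)$, we have
\begin{equation}\label{eq:nstar}
n_*=n^{1+o(1)}e^{-\Delta I}.
\end{equation}
The ratio $n_*/k$ is polynomially large if $C<\Cs$ and polynomially small if $C>\Cs$.

\subsection{Separate decoding}
This decoder returns the individuals that are in no negative test and in at least $\Delta-\Delta^{2/3}$ tests. It is efficient, and it has bounded-depth circuits of size $n^{O(\log n)}$. The following guarantee is essentially known \cite{SC18,AJS19}; a proof is in Appendix \ref{app}.

\begin{proposition}\label{prop:sep}
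Separate decoding has overlap $1-o(1)$, and a.a.s.\ it returns at most $n_*n^{o(1)}$ healthy individuals. In particular, it yields almost perfect recovery if $C>\Cs$.
\end{proposition}

\subsection{Planted label cover}
\begin{definition}\label{def:lc}
Fix $\epsilon,\delta>0$. For a large integer $R$, put
\[
L=\lceil R^{1+\epsilon}\rceil,\qquad r=\lceil R^\delta\rceil,\qquad d=\lceil\log^4R\rceil .
\]
An instance of $\LC(\epsilon,\delta)$ consists of a uniformly random simple $d$-regular bipartite graph $H$, whose sides are two copies of $[r]$, and a map $\pi_{uv}:[L]\to[R]$ for each edge. Here $u$ is the left end and $v$ the right end. We call the values $\pi_{uv}(a)$ the \emph{entries}.
\begin{itemize}
\item Under $\Q$, the entries are independent and uniform.
\item Under $\P$, we sample from $\Q$, draw independent uniform labels $a_u\in[L]$ and $b_v\in[R]$ for all vertices, and reset $\pi_{uv}(a_u)=b_v$ on every edge.
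\end{itemize}
The \emph{advantage} of a distinguisher is $\P(\text{accept})-\Q(\text{accept})$.
\end{definition}

\begin{assumption}[Planted label cover is hard at $\epsilon$]\label{as:lc}
There are arbitrarily small $\delta>0$ for which every efficient distinguisher for $\LC(\epsilon,\delta)$ has advantage $o(1)$ as $R\to\infty$.
\end{assumption}

We conjecture that this holds for every $\epsilon>0$. To explain why, define the \emph{excess} of a set $U$ of left vertices by
\[
\operatorname{ex}(U)=d|U|-|\{v:v\text{ has a neighbor in }U\}|.
\]
Under $\Q$, the expected number of consistent labelings of $U$ is $L^{|U|}R^{-\operatorname{ex}(U)}$. A local contradiction is therefore expected only where $\operatorname{ex}(U)>(1+\epsilon)|U|$. The log-density heuristic, introduced for densest subgraph in \cite{BCC10} and proposed for label cover in \cite{CMMV17}, predicts hardness when no set of bounded size is this dense. In our graph, every such set has polynomial size (Lemma \ref{lem:exp}). The exact formulation above is ours. A related assumption, on planted non-expanding sets, underlies the cryptosystems of \cite{ABW10}.

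\section{Main Results}

All statements hold for both designs and for all $\alpha\in(0,1)$ and $\nu>0$.

\subsection{The Reduction}
\begin{theorem}\label{thm:red}
Let $\epsilon,\zeta>0$, and let $\ell\ge k$ satisfy
\begin{equation}\label{eq:room}
\ell k^{\epsilon}\le n_*n^{-\zeta}.
\end{equation}
There is $\delta_0>0$ such that the following holds for each $\delta\in(0,\delta_0)$ and an explicit $R=k^{1+o(1)}$. Every decoder with list size $\ell$ and overlap $\rho$ gives a distinguisher for $\LC(\epsilon,\delta)$ with advantage at least $\rho/2-o(1)$. The distinguisher calls the decoder once and otherwise runs in randomized polynomial time.
\end{theorem}

The proof occupies Sections \ref{sec:tech} and \ref{sec:red}.

\subsection{The Threshold For Efficient Decoders}
\begin{theorem}\label{thm:main}
Suppose that Assumption \ref{as:lc} holds for every $\epsilon>0$. If $C<\Cs$ and $\zeta>0$, then every efficient decoder with list size $n_*n^{-\zeta}$ has overlap $o(1)$. In particular, the threshold for efficient almost perfect recovery is $\Cs$.
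\end{theorem}

\begin{proof}
Decrease $\zeta$ if necessary, so that $\ell=n_*n^{-\zeta}\ge k$. Then \eqref{eq:room} holds with $\zeta/2$ in place of both $\epsilon$ and $\zeta$. Choose $\delta<\delta_0$ as in Assumption \ref{as:lc}. Since $n$ is polynomial in $R$, the distinguisher of Theorem \ref{thm:red} is efficient. Hence $\rho\to0$. The matching upper bound is Proposition \ref{prop:sep}.
\end{proof}

\begin{remark}
For small $\alpha$, much less is needed. Taking $\ell=k$ in Theorem \ref{thm:red} shows that hardness at a single $\epsilon$, however large, forces overlap $o(1)$ for efficient decoders of list size $k$ whenever $\alpha\epsilon<(1-\alpha)(1-C/\Cs)$.
\end{remark}

The theorem also settles exact recovery in design (C) with replacement and $\nu=\log2$. By \cite{JAS19}, the efficient ``definite defectives'' (DD) algorithm returns $\sigma^*$ a.a.s.\ when $C\log2>\max\{1,\frac{\alpha}{1-\alpha}\}$, and no decoder does so when $C\log 2<\frac\alpha{1-\alpha}$.

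\begin{corollary}
Under the hypothesis of Theorem \ref{thm:main}, the threshold for efficient exact recovery in this design is $C=\max\{1,\frac\alpha{1-\alpha}\}/\log2$. The DD algorithm attains it for every $\alpha$.
\end{corollary}

\subsection{Unconditional Lower Bounds}
Assumption \ref{as:lc} is less studied than the planted clique conjecture, and we do not know how to derive it from that conjecture. We can prove it for two classes of distinguishers. Say that a function of the entries has \emph{degree at most $m$} if it is a sum of functions that each depend on at most $m$ entries. Let $\P_H$ and $\Q_H$ be the two laws given $H$.

\begin{proposition}\label{prop:norm}
Let $\delta<\epsilon/6$ and $\eta=\epsilon/(10+5\epsilon)$. A.a.s.\ over $H$, uniformly over all $f$ of degree at most $r^\eta$,
\[
\E_{\P_H}f^2\le(1+o(1))\,\E_{\Q_H}f^2 .
\]
\end{proposition}

By Cauchy--Schwarz, the low-degree likelihood ratio of $\LC(\epsilon,\delta)$ thus has norm $1+o(1)$ up to polynomial degree. The proposition is also strong enough to rule out bounded-depth circuits, which gives the following.

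\begin{theorem}\label{thm:ac}
Let $C<\Cs$, $\zeta>0$ and $h\in\mathbb N$. There is $\gamma>0$ such that every decoder with list size $n_*n^{-\zeta}$ that is computed by circuits of depth $h$ and size $\exp(n^\gamma)$ has overlap $o(1)$.
\end{theorem}

Here the circuit reads the incidence matrix and the outcomes, and writes the indicator vector of $\hat\sigma$. Both results are proved in Section \ref{sec:ac}.

\section{Key Technical Results On Mixing The Infected Columns}\label{sec:tech}

In this section we build new columns out of the infected ones, and we show that they can pass as healthy columns.

\subsection{Columns as words}
Put $D=\lceil\log^3n\rceil$ in design (B) and $D=\Delta$ in design (C). A \emph{string} is a map from $\Z_D$ to $[N]\cup\{*\}$, and its \emph{support} is the set of tests that appear in it. A \emph{word} is a string in which no test appears twice.

We encode a column as a word as follows. In (B), send each of its tests to an independent uniform position and fill the other positions with $*$; the encoding fails if two tests collide. In (C), list the tests in a uniform order; the encoding fails if the column has fewer than $\Delta$ distinct tests. For a column of law $\mu$, failure has probability $O(1/\log n)$. In (B), a given word with $m$ tests is produced with probability $(q/D)^m(1-q)^{N-m}$. In (C), all words without $*$ are equally likely.

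Let $K=k-\lceil k/\sqrt{\log n}\,\rceil$. Draw $k$ independent columns, which will be the infected ones, and encode them. By Markov's inequality, at least $K$ encodings succeed a.a.s., and we condition on this. The first $K$ successes give the \emph{active words} $x=(x_1,\dots,x_K)$. Write $z$ for the list of the other $k-K$ columns. The active words are i.i.d.\ and independent of $z$. By the previous paragraph,
\begin{equation}\label{eq:W}
\text{the probability of a tuple of words $x$ depends only on its total number of $*$'s.}
\end{equation}

Set $R=KD$ and identify $[R]$ with $[K]\times\Z_D$. A label $b=(j,i)$ names the active individual $j(b)=j$ together with a rotation of its word, $x_b(s)=x_j(s+i)$.

The \emph{load} $c(t)$ of a test $t$ is the number of infected columns that contain it. Put
\[
T_c=\{t:c(t)=c\},\qquad p_c=\Pr(\mathrm{Bin}(k,q)=c),\qquad c_0=\lceil\log\log n\rceil .
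\]
Note that $p_c=n^{-o(1)}$ uniformly in $c\le c_0$. The next lemma is proved in Appendix \ref{app}.

\begin{lemma}\label{lem:typ}
A.a.s.\ the pair $(x,z)$ is \emph{typical}, meaning that the following hold with a deterministic $o(1)$.
\begin{enumerate}
\item[(i)] $|T_c|=(1+o(1))Np_c$ for all $0\le c\le c_0$.
\item[(ii)] $\max_tc(t)\le\log n$ and $\sum_{t:c(t)\ge c_0}c(t)^2=o(N)$.
\item[(iii)] The active words have $(1+o(1))K\Delta$ symbols other than $*$ in total.
\end{enumerate}
\end{lemma}

\subsection{A move that evens out the loads}
Let $\bar c=kq/(1-p_0)\ge1$, the mean load of a positive test. For $1\le c\le c_0$, define
\[
f_c=\sum_{j\ge c}(j-\bar c)p_j,\qquad \phi_c=\frac{f_c}{cp_c}.
\]
We claim that $0\le\phi_c\le1$. We have $f_1=0$, and the summands change sign once, from negative to positive. Hence $f_c\ge0$. Also $(j+1)p_{j+1}\le p_j\,kq/(1-q)\le\bar cp_j$, because $q\le p_0$ for large $n$. Therefore
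\[
f_c-cp_c=\sum_{j\ge c}\big((j+1)p_{j+1}-\bar cp_j\big)\le0 .
\]

Define a Markov kernel $M=M_{x,z}$ on $[N]\cup\{*\}$ as follows. If $t$ has load $c\in\{2,\dots,c_0\}$ and $T_{c-1}\ne\varnothing$, then $t$ moves with probability $\phi_c$ to a uniform element of $T_{c-1}$, and otherwise stays. Every other symbol stays. Put $\chi(t)=c(t)$ if $c(t)\ge c_0$, and $\chi(t)=1$ otherwise.

\begin{lemma}\label{lem:flat}
If $(x,z)$ is typical, then for every test $t$,
\[
\Lambda(t):=\sum_{t'\in[N]}c(t')M(t',t)\le(1+o(1))\,\bar c\,\chi(t).
\]
\end{lemma}

\begin{proof}
Let $c=c(t)$. If $c=0$ or $c\ge c_0$, no other test moves to $t$, so $\Lambda(t)\le c\le\bar c\chi(t)$. Otherwise, property (i) and $\phi_1=0$ give
\[
\Lambda(t)=c(1-\phi_c)+(c+1)\phi_{c+1}\frac{|T_{c+1}|}{|T_c|}
\le(1+o(1))\frac{cp_c-f_c+f_{c+1}}{p_c}.
\]
The last fraction equals $\bar c$, since $f_c-f_{c+1}=(c-\bar c)p_c$.
\end{proof}

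\subsection{Candidates}
Given labels $b(s)\in[R]$ for $s\in\Z_D$, the \emph{candidate} built from them is the string $y$ with independent symbols
\[
y(s)\sim M\big(x_{b(s)}(s),\,\cdot\,\big).
\]
We call the candidate \emph{fresh} if the labels are independent and uniform. Because labels include a rotation, the symbols of a fresh candidate are i.i.d.\ given $(x,z)$. Let $\lambda$ be their law, and put $\lambda_0=1-\lambda(*)$. For typical $(x,z)$,
\begin{equation}\label{eq:lam}
D\lambda(t)\le\Lambda(t)/K\quad\text{for }t\in[N],\qquad D\lambda_0=(1+o(1))\Delta .
\end{equation}
A fresh candidate is a word with support $A$ with probability
\[
\kappa(A)=\frac{D!}{(D-|A|)!}\,\lambda(*)^{D-|A|}\prod_{t\in A}\lambda(t),
\]
where $\kappa(A)=0$ if $|A|>D$. With $\zeta$ from Theorem \ref{thm:red}, set
\[
\beta=n_*n^{-1-\zeta/2},\qquad \mathcal A=\{A:\beta\kappa(A)\le\mu(A)/2\}.
\]
A candidate is \emph{admissible} if it is a word whose support lies in $\mathcal A$. The constant $\Cs$ enters through the next lemma.

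\begin{lemma}\label{lem:adm}
There is $\xi=\xi(\alpha,C,\nu,\zeta)>0$ such that, for typical $(x,z)$, a fresh candidate is admissible with probability at least $1-n^{-\xi}$.
\end{lemma}

\begin{proof}
The candidate $y$ repeats a test with probability at most $D^2\max_t\lambda(t)=k^{-1+o(1)}$. It remains to bound $\kappa/\mu$ on its support. In (B), we have $\lambda_0\to0$ and
\[
\kappa(A)\le e^{-D\lambda_0}\prod_{t\in A}e^{\lambda_0}D\lambda(t),\qquad
\mu(A)\ge q^{|A|}e^{-(1+o(1))\Delta}.
\]
In (C), only sets of size $\Delta$ matter. For them $\kappa(A)=\Delta!\prod_{t\in A}\lambda(t)$ and $\mu(A)\ge\Delta!N^{-\Delta}$, where $N=(1+o(1))D/q$. Now $\bar c/(Kq)\to e^I$. So in both designs, \eqref{eq:lam} and Lemma \ref{lem:flat} give some $I'=I+o(1)$ with
\begin{equation}\label{eq:ratio}
\kappa(A)\le n^{o(1)}\mu(A)\prod_{t\in A}e^{I'}\chi(t).
\end{equation}

Let $Y=\prod_{s:y(s)\ne*}e^{I'}\chi(y(s))$, and fix $\theta\in(0,1]$. The symbols of $y$ are independent, so
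\begin{align*}
\log\E Y^\theta&\le D\sum_t\lambda(t)\big(e^{\theta I'}\chi(t)^\theta-1\big)\\
&\le D\lambda_0(e^{\theta I'}-1)+\frac{e^{I'}}K\sum_{t:c(t)\ge c_0}c(t)^2
=\Delta(e^{\theta I}-1)+o(\log n).
\end{align*}
Here we used property (ii) and the bound $\Lambda(t)\le c(t)$ for $c(t)\ge c_0$. By \eqref{eq:nstar}, $1/(2\beta)=e^{\Delta I}n^{\zeta/2+o(1)}$. Hence \eqref{eq:ratio} and Markov's inequality show that $y$ is a word with support outside $\mathcal A$ with probability at most
\[
\exp\Big(\Delta(e^{\theta I}-1-\theta I)-\tfrac12\theta\zeta\log n+o(\log n)\Big).
\]
The first term in the exponent is $O(\theta^2\log n)$. A small constant $\theta$ therefore proves the lemma.
\end{proof}

Finally, let $\mu'$ be the probability measure proportional to $\mu-\beta\kappa\one_{\mathcal A}$. Since $\mu/2\le\mu-\beta\kappa\one_{\mathcal A}\le\mu$, we can sample from $\mu'$ efficiently by rejection from $\mu$. For every $(x,z)$,
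\begin{equation}\label{eq:mix}
\mu=\beta\kappa\one_{\mathcal A}+\big(1-\beta\kappa(\mathcal A)\big)\mu' .
\end{equation}

\section{The Proof Of Theorem \ref{thm:red}}\label{sec:red}

Take $\delta_0=\min\{\zeta/4,\xi/2,1/4\}$ and $D'=\lceil\log^2n\rceil$. Then $d\ge D+D'+1$. By \eqref{eq:room},
\begin{equation}\label{eq:par}
n\beta\ge\ell k^\epsilon n^{\zeta/2},\qquad rL=o(n\beta),\qquad r=o(n^\xi),\qquad r\le k^{1/4+o(1)} .
\end{equation}

\subsection{The distinguisher}
On input $(H,\pi)$ we proceed as follows.

\begin{enumerate}
\item \emph{Split the graph.} Decompose $H$ into $d$ perfect matchings by a fixed polynomial-time procedure. With probability $1/2$, run the procedure with the two sides exchanged. View each matching as a bijection from left to right. Call the first $D$ matchings $\tau_s$, $s\in\Z_D$, the next one $\tau_\circ$, and the next $D'$ matchings $\tau'_1,\dots,\tau'_{D'}$.

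\item \emph{Create the infected individuals.} Draw $(x,z)$ as in Section \ref{sec:tech}. This determines the outcomes of all tests.

\item \emph{Create the healthy individuals.} Make each of the other $n-k$ individuals a \emph{host} independently with probability $\beta$. Let $B$ be the number of hosts. If $B<n\beta/2$, stop and answer with a fair coin; we then put $Z=0$. Otherwise assign the pairs $(u,a)\in[r]\times[L]$ to distinct hosts, uniformly at random. The host of $(u,a)$ receives the candidate built from the labels
\[
b(s)=\pi_{u,\tau_s(u)}(a),\qquad s\in\Z_D .
\]
The remaining hosts receive fresh candidates. A host with an admissible candidate takes its support as a column. Every other healthy individual draws a column from $\mu'$.

\item \emph{Decode.} Order all $n$ individuals uniformly at random and run the decoder to get $\hat\sigma$. Let $W_u$ be the set of $a$ such that the host of $(u,a)$ is in $\hat\sigma$. For $v=\tau_\circ(u)$ and $b\in[R]$, put
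\[
g_v(b)=\one\{b\in\pi_{uv}(W_u)\}-\one\{\text{the active individual $j(b)$ is in }\hat\sigma\}.
\]

\item \emph{Check on unused edges.} Choose a uniform left vertex $u$ and compute
\[
Z=\max_{a\in[L]}\frac1{D'}\sum_{i=1}^{D'}g_{\tau_i'(u)}\big(\pi_{u,\tau'_i(u)}(a)\big)\in[-1,1].
\]
Accept with probability $(1+Z)/2$.
\end{enumerate}

Given the parameters of the design, all sampling can be done in polynomial time with exponentially small error, which we ignore. The advantage is $(\E_\P Z-\E_\Q Z)/2$. Theorem \ref{thm:red} thus follows from Lemmas \ref{lem:null} and \ref{lem:planted} below.

\subsection{The null case}
\begin{lemma}\label{lem:null}
$\E_\Q Z\le-\rho+o(1)$.
\end{lemma}

\begin{proof}
The distinguisher stops in Step 3 with probability $o(1)$. Under $\Q$, all hosts have independent fresh candidates, whatever the assignment of pairs to hosts. Apart from the stopping event, \eqref{eq:mix} then shows that the healthy columns are i.i.d.\ with law $\mu$ and independent of $(x,z)$. The infected columns are i.i.d.\ columns conditioned on an event of probability $1-o(1)$. So the decoder's input, jointly with the infected set, is within $o(1)$ in total variation of Definition \ref{def:gt}. Since $K=(1-o(1))k$, the expected fraction of active individuals in $\hat\sigma$ is $\rho+o(1)$. Moreover $|\hat\sigma|\le\ell$ a.a.s.

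Given the set of hosts, the assignment of pairs is independent of $\hat\sigma$. By \eqref{eq:par},
\[
\E\Big[\frac{|W_u|}R\,\one\{|\hat\sigma|\le\ell\}\Big]\le\frac{2\ell L}{n\beta R}=o(1).
\]
Write $\bar g_v$ for the average of $g_v$ over $[R]$. As $|\pi_{uv}(W_u)|\le\min\{R,|W_u|\}$, we obtain
\[
\E\,\frac1r\sum_v\bar g_v=-\rho+o(1).
\]

The entries used in Step 5 are uniform and independent of the functions $g_v$. Condition on these functions, on the matchings and on $u$. For each $a$, the average in Step 5 is then an average of $D'$ independent variables in $[-1,1]$, with mean $\frac1{D'}\sum_i\bar g_{\tau'_i(u)}$. By Hoeffding's lemma, the expected maximum over $a$ exceeds this mean by at most $\sqrt{2\log L/D'}=o(1)$. Each $\tau_i'$ is a bijection, so averaging over $u$ completes the proof.
\end{proof}

\subsection{The planted case}
Under $\P$, let $y_u$ be the candidate of the pair $(u,a_u)$, and call its host \emph{incoming}. Let $w_v=x_{b_v}$, and call the active individual $j(b_v)$ \emph{outgoing}. Since $\pi_{uv}(a_u)=b_v$ on every edge,
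\[
y_u(s)\sim M\big(w_{\tau_s(u)}(s),\,\cdot\,\big).
\]
Thus every symbol of every outgoing word is passed to exactly one incoming individual.

Let $\tau=(\tau_s)_{s\in\Z_D}$, $b=(b_v)_v$ and $y=(y_u)_u$. The tuple $\omega=(\tau,z,x,b,y)$ has probability
\begin{equation}\label{eq:weight}
\Pr(\tau)\Pr(z)\Pr(x)\,R^{-r}\prod_{u,s}M_{x,z}\big(w_{\tau_s(u)}(s),y_u(s)\big).
\end{equation}
Call a tuple of positive probability \emph{clean} if $j(b_1),\dots,j(b_r)$ are distinct and the $rD$ sets $\{w_{\tau_s(u)}(s),y_u(s)\}\setminus\{*\}$ are pairwise disjoint.

\begin{lemma}\label{lem:clean}
A.a.s.\ $\omega$ is clean and all the $y_u$ are admissible.
\end{lemma}

\begin{proof}
Condition on $\tau$ and on a typical $(x,z)$. The graph $H$ is simple, so for each $u$ the labels $b_{\tau_s(u)}$ are independent and uniform. Hence each $y_u$ has the law of a fresh candidate. By Lemma \ref{lem:adm}, all are admissible except with probability $rn^{-\xi}=o(1)$.

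The $j(b_v)$ are distinct except with probability $r^2/K$. No test appears twice in one word $w_v$. Two given symbols of different words $w_v,w_{v'}$ are the same test with probability at most $\max_tc(t)/R$. Finally, a symbol that moves under $M$ lands uniformly in a set $T_{c-1}$ of size $Nn^{-o(1)}$, independently of the other moves, and it must avoid at most $2rD$ tests. Altogether, $\omega$ fails to be clean with probability at most $r^2n^{o(1)}/k=o(1)$.
\end{proof}

For clean $\omega$, each $y_v$ is a word. Define $x'$ by replacing each outgoing word with a rotation of an incoming one, so that $x'_{b_v}=y_v$ for all $v\in[r]$. The other active words are unchanged. Put
\[
\Phi(\omega)=\big((\tau_s^{-1})_s,\ z,\ x',\ b,\ (w_v)_v\big).
\]
So $\Phi$ exchanges the incoming words with the outgoing ones.

\begin{lemma}\label{lem:swap}
The map $\Phi$ is an involution on the clean tuples. It preserves their probability and the outcome of every test.
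\end{lemma}

\begin{proof}
Consider the $rD$ pairs $(t,t')=(w_{\tau_s(u)}(s),y_u(s))$. The corresponding pairs of $\Phi(\omega)$ are $(y_{\tau_s^{-1}(v)}(s),w_v(s))$, which are the same pairs reversed. So the disjointness condition is preserved, and applying the construction twice returns $\omega$.

Let $c'$ denote the loads of $(x',z)$. If a pair has $t\ne t'$, then $(c(t),c(t'))=(c,c-1)$ for some $2\le c\le c_0$. Neither test occurs in another pair, so $(c'(t),c'(t'))=(c-1,c)$. All other loads are unchanged. Hence the outcomes are the same, and so is every $|T_c|$.

Now compare the factors in \eqref{eq:weight}. For a pair with $t\ne t'$,
\[
M_{x,z}(t,t')=\frac{\phi_c}{|T_{c-1}|}=M_{x',z}(t',t).
\]
For a pair with $t=t'$, the factor depends only on the load of $t$ and the sizes $|T_c|$, so it is unchanged. The two symbols of a pair are both $*$ or both tests, so $\Pr(x')=\Pr(x)$ by \eqref{eq:W}. Finally, the law of $H$ is invariant under exchanging its sides. Because of the coin in Step 1, $(\tau_s)_s$ and $(\tau_s^{-1})_s$ therefore have the same law.
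\end{proof}

\begin{lemma}\label{lem:planted}
$\E_\P Z\ge-o(1)$.
\end{lemma}

\begin{proof}
Let
\[
X=\frac1r\Big(|\{u:a_u\in W_u\}|-|\{v:\text{the active individual $j(b_v)$ is in }\hat\sigma\}|\Big),
\]
with $X=0$ if the distinguisher stops in Step 3. If $a_u\in W_u$ and $v=\tau_\circ(u)$, then $b_v\in\pi_{uv}(W_u)$. Hence $\frac1r\sum_vg_v(b_v)\ge X$. Taking $a=a_u$ in Step 5 and averaging over $u$ gives $\E_\P Z\ge\E_\P X$.

We compare with the following \emph{ideal experiment}. Draw $\omega$. Give the incoming individuals the supports of the $y_u$ as columns. Give the other $n-k-r$ healthy individuals i.i.d.\ columns of law $\mu$, independent of $\omega$. Then order everyone at random, decode, and define $X$ as the normalized difference between the incoming and outgoing counts, as above.

In the real experiment, the entries $\pi_{uv}(a)$ with $a\neq a_u$ are independent and uniform given $\omega$ and $(a_u)_u$. So the $B-r$ hosts that are not incoming have independent fresh candidates. A binomial law is unimodal, and its largest atom here is $O((n\beta)^{-1/2})$. Writing $B$ as a $\mathrm{Bin}(n-k-r,\beta)$ variable plus an independent variable in $[0,r]$, we see that $B-r$ is within total variation distance $O(r/\sqrt{n\beta})=o(1)$ of $\mathrm{Bin}(n-k-r,\beta)$. With that number of hosts, \eqref{eq:mix} makes the other healthy columns i.i.d.\ with law $\mu$ given $\omega$. By Lemma \ref{lem:clean}, all incoming candidates are admissible a.a.s. Thus $\E X$ differs by $o(1)$ between the two experiments.

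In the ideal experiment, let $\Psi(\omega)=\E[X\mid\omega]\in[-1,1]$. For clean $\omega$, the tuples $\omega$ and $\Phi(\omega)$ prescribe the same $k+r$ columns and the same outcomes. They differ only in which $r$ of these columns are called incoming and which $r$ are called outgoing. The order is uniform, so the decoder's input has the same law in both cases, and $\Psi(\Phi(\omega))=-\Psi(\omega)$. Lemma \ref{lem:swap} gives $\E[\Psi(\omega)\one\{\omega\text{ clean}\}]=0$, and Lemma \ref{lem:clean} gives $\E\Psi(\omega)=o(1)$.
\end{proof}

This completes the proof of Theorem \ref{thm:red}. Of the graph $H$, we used only that it is simple and regular of degree at least $D+D'+1$, and that its law is invariant under exchanging the sides. Hardness on any other such graph ensemble would therefore serve equally well.

\section{Proofs Of Proposition \ref{prop:norm} And Theorem \ref{thm:ac}}\label{sec:ac}

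\subsection{Planting does not increase low-degree norms}
\begin{lemma}\label{lem:exp}
A.a.s.\ every set $U$ of at most $r^\eta$ left vertices has $\operatorname{ex}(U)\le(1+\epsilon/2)|U|$.
\end{lemma}

\begin{proof}
A given set of $m\le r$ edges lies in $H$ with probability at most $(2d/r)^m$. Indeed, condition on fewer than $r$ edges, and consider another pair $uv$. If $uv$ is an edge, there are at least $rd-r-2d^2\ge rd/2$ unconditioned edges $u'v'$ such that $uv,u'v'$ can be switched to $uv',u'v$. Each resulting graph arises from at most $d^2$ switchings. So $uv$ has conditional probability at most $2d/r$.

Suppose that $U$ violates the bound. Put $s=|U|$ and $j=\lceil(1+\epsilon/2)s\rceil$. Discard edges at $U$ one at a time until their number exceeds the number of their right ends by exactly $j$. Then discard the right ends of degree one. This leaves $w\le j$ right vertices and $w+j$ edges. The expected number of such configurations is at most
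\[
\sum_{w=1}^{j}r^{s+w}(sj)^{w+j}(2d/r)^{w+j}\le j\,r^{s-j}(2dsj)^{2j}\le j\,r^{-(\eta-o(1))j},
\]
because $j-s\ge5\eta j$ and $(2dsj)^2\le r^{4\eta+o(1)}$. The sum over $s$ is $o(1)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:norm}]
Fix $H$ as in Lemma \ref{lem:exp}, put $m=\lfloor r^\eta\rfloor$, and identify $[R]$ with $\Z_R$. Expand $f=\sum_\psi\hat f(\psi)e_\psi$ in characters. Here $\psi$ assigns a frequency in $\Z_R$ to each entry, and at most $m$ frequencies are nonzero.

Condition on the left labels $a=(a_u)_u$. Let $U(\psi,a)$ be the set of $u$ for which some planted entry $\pi_{uv}(a_u)$ has a nonzero frequency. Write $f=\sum_{|U|\le m}f_{U,a}$, where $f_{U,a}$ collects the terms with $U(\psi,a)=U$. Under $\P_H$, the unplanted entries and the labels $b_v$ are independent and uniform, and $e_\psi$ is a character of these variables. Its frequency at $b_v$ is the sum of the frequencies of the planted entries at $v$. So at most $R^{\operatorname{ex}(U)}$ terms of $f_{U,a}$ give the same character. By orthogonality and Cauchy--Schwarz,
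\[
\E_{\P_H}\big[|f_{U,a}|^2\,\big|\,a\big]\le R^{\operatorname{ex}(U)}\sum_{\psi:U(\psi,a)=U}|\hat f(\psi)|^2 .
\]
For fixed $\psi$, the event $U(\psi,a)=U$ has probability at most $(m/L)^{|U|}$. Average over $a$ and apply the triangle inequality over $U$. This gives
\[
\|f\|_{L^2(\P_H)}\le\|f\|_{L^2(\Q_H)}\sum_{s=0}^mr^s\Big(\frac{mR^{1+\epsilon/2}}L\Big)^{s/2}
\le\|f\|_{L^2(\Q_H)}\sum_{s\ge0}\big(r^3R^{-\epsilon/2}\big)^{s/2}.
\]
The last sum is $1+o(1)$, since $\delta<\epsilon/6$.
\end{proof}

\subsection{Bounded-depth circuits}
We use the main lemma in Braverman's proof that bounded independence fools bounded-depth circuits.

\begin{lemma}[\cite{Bra10}]\label{lem:brav}
Let $F$ be a Boolean function computed by a circuit of depth $h$ and size $S$. Let $\mathcal D$ be any law on its inputs, and let $\theta\in(0,1/4)$. There are a Boolean function $F'$ and a real polynomial $G$ of degree $(\log(S/\theta))^{O_h(1)}$ such that:
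\begin{enumerate}
\item[(i)] $F\ne F'$ has probability at most $\theta$, both under $\mathcal D$ and under the uniform law;
\item[(ii)] $\E(F'-G)^2\le\theta$ under the uniform law;
\item[(iii)] $G=0$ at every input where $F'=0$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:ac}]
Choose the parameters of Theorem \ref{thm:red} as in the proof of Theorem \ref{thm:main}, but now with any $\delta<\min\{\delta_0,\epsilon/6\}$. It suffices to show that the distinguisher has advantage at most $o(1)$.

Fix $H$ as in Lemma \ref{lem:exp}, and fix all the coins of the distinguisher. These include one sample from $\mu'$ for each healthy individual, the coins for each use of $M$, and a uniform $Z_0\in[-1,1]$ such that the distinguisher accepts when $Z\ge Z_0$. Represent each entry by an integer of $\lceil\log^2n\rceil$ bits, read modulo $R$.

The test outcomes are now constants. Each column is a function of at most $D$ entries, hence of polylogarithmically many bits, so it has a depth-two circuit of quasipolynomial size. Each of the two indicators in $g_v(\pi_{uv}(a))$ is an OR of polynomially many conditions, each involving one output of the decoder and at most two entries. The event $Z\ge Z_0$ is an OR over $a$ of functions of $2D'$ such indicators. So the indicator $F$ of rejection has a circuit of depth $h+O(1)$ and size $O(\exp(n^\gamma))$.

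Generate the bits by first drawing the entries and then choosing, independently for each entry, a uniform representative of its residue. Under $\Q_H$, the bits have density $1+o(1)$ everywhere with respect to the uniform law. Apply Lemma \ref{lem:brav} with $\theta=1/\log n$, taking for $\mathcal D$ the law of the bits under $\P_H$. If $\gamma$ is small enough, then $G$ has degree at most $r^\eta$. Once the coins that choose the representatives are fixed, $1-G$ has degree at most $r^\eta$ in the entries. We apply Proposition \ref{prop:norm} and average over these coins:
\begin{align*}
\P_H(F=0)&\le\theta+\E_{\P_H}(1-G)^2\\
&\le\theta+(1+o(1))\,\E_{\Q_H}(1-G)^2
\le\Q_H(F=0)+o(1).
\end{align*}
The first inequality uses (i) and (iii). The last uses $\|F-G\|_2\le2\sqrt\theta$ under the uniform law, which follows from (i) and (ii). The bound is uniform over the fixed graph and coins. Averaging over them shows that the advantage is at most $o(1)$, and Theorem \ref{thm:red} gives $\rho=o(1)$.
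\end{proof}

\begin{thebibliography}{CMMV17}

\bibitem[ABW10]{ABW10} B. Applebaum, B. Barak and A. Wigderson. Public-key cryptography from different assumptions. \emph{STOC}, 2010.

\bibitem[AJS19]{AJS19} M. Aldridge, O. Johnson and J. Scarlett. Group testing: an information theory perspective. \emph{Found. Trends Commun. Inf. Theory} 15, 2019.

\bibitem[BBH18]{BBH18} M. Brennan, G. Bresler and W. Huleihel. Reducibility and computational lower bounds for problems with planted sparse structure. \emph{COLT}, 2018.

\bibitem[BCC+10]{BCC10} A. Bhaskara, M. Charikar, E. Chlamt\'a\v c, U. Feige and A. Vijayaraghavan. Detecting high log-densities: an $O(n^{1/4})$ approximation for densest $k$-subgraph. \emph{STOC}, 2010.

\bibitem[Bra10]{Bra10} M. Braverman. Polylogarithmic independence fools $\mathrm{AC}^0$ circuits. \emph{J. ACM} 57, 2010.

\bibitem[CGH+22]{CGH22} A. Coja-Oghlan, O. Gebhard, M. Hahn-Klimroth, A. S. Wein and I. Zadik. Statistical and computational phase transitions in group testing. \emph{COLT}, 2022.

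\bibitem[CMMV17]{CMMV17} E. Chlamt\'a\v c, P. Manurangsi, D. Moshkovitz and A. Vijayaraghavan. Approximation algorithms for label cover and the log-density threshold. \emph{SODA}, 2017.

\bibitem[DHSS25]{DHSS25} J. Ding, Y. Hua, L. Slot and D. Steurer. Low degree conjecture implies sharp computational thresholds in stochastic block model. Preprint, 2025.

\bibitem[DM13]{DM13} N. D\"ottling and J. M\"uller-Quade. Lossy codes and a new variant of the learning-with-errors problem. \emph{EUROCRYPT}, 2013.

\bibitem[Dor43]{Dor43} R. Dorfman. The detection of defective members of large populations. \emph{Ann. Math. Statist.} 14, 1943.

\bibitem[Fei98]{Fei98} U. Feige. A threshold of $\ln n$ for approximating set cover. \emph{J. ACM} 45, 1998.

\bibitem[GMZ23]{GMZ23} D. Gamarnik, E. Mossel and I. Zadik. Sharp thresholds imply circuit lower bounds: from random 2-SAT to planted clique. arXiv:2311.04204, 2023.

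\bibitem[HS17]{HS17} S. B. Hopkins and D. Steurer. Efficient Bayesian estimation from few samples: community detection and related problems. \emph{FOCS}, 2017.

\bibitem[IZ21]{IZ21} F. Iliopoulos and I. Zadik. Group testing and local search: is there a computational-statistical gap? \emph{COLT}, 2021.

\bibitem[JAS19]{JAS19} O. Johnson, M. Aldridge and J. Scarlett. Performance of group testing algorithms with near-constant tests per item. \emph{IEEE Trans. Inf. Theory} 65, 2019.

\bibitem[LY94]{LY94} C. Lund and M. Yannakakis. On the hardness of approximating minimization problems. \emph{J. ACM} 41, 1994.

\bibitem[LZ24]{LZ24} M. Lovig and I. Zadik. On the MCMC performance in Bernoulli group testing and the random max set-cover problem. arXiv:2410.09231, 2024.

\bibitem[NZ23]{NZ23} J. Niles-Weed and I. Zadik. It was ``all'' for ``nothing'': sharp phase transitions for noiseless discrete channels. \emph{IEEE Trans. Inf. Theory} 69, 2023.

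\bibitem[PW08]{PW08} C. Peikert and B. Waters. Lossy trapdoor functions and their applications. \emph{STOC}, 2008.

\bibitem[SC18]{SC18} J. Scarlett and V. Cevher. Near-optimal noisy group testing via separate decoding of items. \emph{IEEE J. Sel. Top. Signal Process.} 12, 2018.

\end{thebibliography}

\appendix
\section{Deferred Proofs}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:typ}]
The conditioning event has probability $1-o(1)$, so we may treat the $k$ columns as independent. Each load then has law $\mathrm{Bin}(k,q)$, and $\E|T_c|=Np_c\ge kn^{-o(1)}$ for $c\le c_0$. Replacing a column $A$ by $A'$ changes $|T_c|$ by at most $|A|+|A'|$. The Efron--Stein inequality gives $\operatorname{Var}|T_c|=O(k\log^2n)$. Chebyshev's inequality and a union bound over $c$ prove (i).

A load exceeds $\log n$ with probability at most $(ekq/\log n)^{\log n}=n^{-\omega(1)}$. Also,
\[
\E\big[c(t)^2\one\{c(t)\ge c_0\}\big]\le\E c(t)^3/c_0=O(1/c_0).
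\]
A union bound and Markov's inequality prove (ii).

By Chebyshev's inequality, the $k$ columns have total size $(1+o(1))k\Delta$ a.a.s. By Cauchy--Schwarz, the columns in $z$ have expected total size $O(\sqrt{(k-K)k}\,\log n)=o(k\Delta)$. Markov's inequality now proves (iii).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sep}]
An infected individual is in no negative test, and its column has size at least $\Delta-\Delta^{2/3}$ a.a.s. So the overlap is $1-o(1)$. By Lemma \ref{lem:typ}(i) with $c=0$, the fraction of positive tests is $e^{-I+o(1)}$ a.a.s. Condition on such outcomes. Given its size $m$, a healthy column is a uniform $m$-set, so it avoids the negative tests with probability at most $e^{-(I-o(1))m}$. By \eqref{eq:nstar}, the expected number of healthy individuals returned is at most
\[
ne^{-(1-o(1))\Delta I}=n_*n^{o(1)},
\]
and Markov's inequality gives the claim. If $C>\Cs$, this number is $o(k)$. Adding or deleting $o(k)$ individuals then gives almost perfect recovery.
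\end{proof}

\end{document}
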